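\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\AlgO}{\mathsf{Alg}_{\Oo}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}

\begin{document}

\title[Square-zero quotients and lifting]{Square-zero quotients, and the lifting theorem for Andr\'e--Quillen filtrations of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An algebra $J$ over a reduced operad in symmetric spectra has an augmentation ideal filtration $J \xla{\sim} J^1 \la J^2 \la \dots$. Kuhn and Pereira proved that a map to $J$ lifts to $J^{2^s}$ if it is a composite of $s$ maps, each null on topological Andr\'e--Quillen homology.

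We deduce this from the fact that $J^n/J^{2n}$ has zero multiplication. The proof uses neither composition products nor the homotopy invariance of the filtration, and it needs no cofibrancy hypothesis on the operad or on $J$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro sec}

Fix a commutative symmetric ring spectrum $R$ and an operad $\Oo$ in symmetric spectra with $\Oo(0)=*$, and write $\AlgO(R)$ for the category of $\Oo$--algebras in $R$--modules. Such an algebra $J$ behaves like an ideal in a ring. The operations of arity at least $n$ define, by a bar construction, its `$n$th power' $J^n$, and the role of `$J/J^2$' is played by its topological Andr\'e--Quillen homology $TQ(J)$, which originates in \cite{basterra}.

Our goal is a short proof of the following theorem of Kuhn and Pereira \cite[Thm.~1.1]{KP}.\footnote{Numbered references to \cite{KP} are to the arXiv version of February 2016.}

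\begin{thm} \label{main thm}
Let $J$ be any $\Oo$--algebra, and suppose that $f: I \ra J$ is a composite $f_s \circ \dots \circ f_1$ in $ho\AlgO(R)$, with every $TQ(f_i)$ null. Then there is a map $\tilde f$ making the following diagram commute in $ho\AlgO(R)$:
\begin{equation*}
\xymatrix{
 & J^{2^s} \ar[d] \\
I \ar[r]^f \ar@{.>}[ru]^{\tilde f} & J.}
\end{equation*}
\end{thm}

In \cite{KP}, $\Oo$ satisfies a cofibrancy assumption and $J$ is cofibrant as an $R$--module. We define $J^n$ by the same formula, but impose neither condition, so their statement is a special case of ours.

The original proof lifts each $f_i$ to the square of its target, applies the functor $(-)^{2^{i-1}}$ to this lift, and then uses composition products $(J^m)^n \ra J^{mn}$. Kuhn's lifting theorem for Hurewicz maps \cite{kuhn} is also proved by an induction using these products. Since the first lifts exist only in the homotopy category, one must know that the functors $(-)^n$ preserve weak equivalences and can be iterated. This rests on a pushout product theorem for $\circ_{\Oo}$ \cite[Thm.~4.4]{KP}, which extends the main result of \cite{pereira} and is the technical core of \cite{KP}.

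We instead filter only the target $J$, and lift through one stage at a time. A product of two or more elements of $J^n$ lies in $J^{2n}$, so $J^n/J^{2n}$ has zero multiplication. A map which is null on $TQ$ kills every map to such an algebra. Thus, given $g: K \ra J^n$ and $f: I \ra K$ with $TQ(f)$ null, the composite
$$ I \xra{f} K \xra{g} J^n \ra J^n/J^{2n} $$
is null, and $gf$ lifts to $J^{2n}$. Doing this $s$ times proves the theorem.

The ingredients have precedents. The case $n=1$ of this step is the first step of the proof in \cite{KP}. The layers $J^n/J^{n+1}$ are analyzed in \cite{HH} and \cite{KP}, and induction over these alone would give a lift to $J^{s+1}$. The arity count showing that all of $J^n/J^{2n}$ is square-zero is familiar for ideals in rings, and is a case of the count in \cite[Lem.~3.6]{KP}, though it is not used there to produce lifts. The induction has the shape of the ghost lemma for triangulated categories (see \cite{christensen}). What we add is that this combination gives the full exponent $2^s$. The composition products and cofibrancy theorems of \cite{KP} have other uses, and we do not reprove them. No result of \cite{KP} or \cite{pereira} is used below.

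In \S\ref{general sec} we fix the setting and state two elementary lemmas, one on lifting and one on maps that are null on $TQ$. In \S\ref{filtration sec} we define the filtration and prove Theorem \ref{main thm}. The two lemmas are proved in \S\ref{deferred sec}.

\section{General results about algebras and bar constructions} \label{general sec}

\subsection{Algebras and their homotopy category}

Spectra are symmetric spectra of simplicial sets \cite{hss}, and weak equivalences are stable equivalences. For a symmetric sequence of spectra $M$ and an $R$--module $Y$, put
\begin{equation} \label{circle eq}
M \circ Y = \bigvee_k M(k) \sm_{\Sigma_k} Y^{\sm_R k}.
\end{equation}
An $\Oo$--algebra is an algebra for the monad $\Oo \circ -$ on $R$--modules. As $\Oo(0)=*$, the algebra $*$ is both initial and terminal. A map is \emph{null} if it factors through $*$.

Besides the basic theory of model categories \cite{hovey}, we quote two facts. The second supplies the homotopy category in which Theorem \ref{main thm} is stated.

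\begin{itemize}
\item[(A)] Symmetric spectra form a stable model category, in which level equivalences are weak equivalences \cite{hss}. In particular, a homotopy pushout square of spectra is a homotopy pullback square \cite[\S 7.1]{hovey}.

\item[(B)] For any operad $\Oo$, the category $\AlgO(R)$ has a model structure in which a map is a weak equivalence or fibration exactly when it is one in the positive $S$--model structure \cite{shipley} on spectra. This is the positive flat stable model structure of \cite[\S 7]{HH}, for the operad $R \sm \Oo$; see \cite{harper} for $R=S$.
\end{itemize}

We write $[I,J]$ for the set of maps in $ho\AlgO(R)$. The following lemma is proved in \S\ref{deferred sec}.

\begin{lem} \label{exact lem}
Let $A \xra{i} E \xra{q} C$ be maps of $\Oo$--algebras. Suppose that, on underlying spectra, $i$ is a monomorphism and $q$ identifies $C$ with the quotient $E/A$. If $g \in [I,E]$ and $qg$ is null, then $g = i\tilde g$ for some $\tilde g \in [I,A]$.
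\end{lem}

\subsection{The bar construction} \label{bar subsec}

The realization of a simplicial $R$--module is formed by taking, at each level of the spectrum, the diagonal of a bisimplicial set. So realization preserves monomorphisms, colimits and smash products. In particular, the realization of a simplicial $\Oo$--algebra is an $\Oo$--algebra, whose structure maps are the realizations of the given ones.

For an $\Oo$--bimodule $M$ and an algebra $I$, let $B(M,\Oo,I)$ be the realization of the usual simplicial algebra
$$ B_d(M,\Oo,I) = M \circ (\Oo^{\circ d} \circ I), $$
on which $\Oo$ acts through its left action on $M$. There is an augmentation $B(M,\Oo,I) \ra M \circ_{\Oo} I$, natural in both $M$ and $I$. When $M = \Oo$, this is an algebra map
$$ \epsilon_I: B(\Oo,\Oo,I) \ra I. $$
It is a weak equivalence for every $I$: the unit of $\Oo$ provides an extra degeneracy on underlying spectra, so $\epsilon_I$ is a level equivalence.

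\subsection{Topological Andr\'e--Quillen homology}

Regard $\Oo(1)$ as an operad concentrated in arity 1, and let $\Mod = \Alg_{\Oo(1)}(R)$, the category of $R \sm \Oo(1)$--modules, with the model structure (B). Restriction along the projection of operads $\Oo \ra \Oo(1)$ is a functor
$$ z: \Mod \ra \AlgO(R). $$
The algebras $z(N)$ are precisely those algebras $A$ whose structure maps $\Oo(r) \sm A^{\sm_R r} \ra A$ are constant at the basepoint for all $r \geq 2$. We call them \emph{square-zero}.

The functor $z$ preserves fibrations and all weak equivalences, so it forms a Quillen pair with its left adjoint $Q = \Oo(1) \circ_{\Oo} -$. There are two customary definitions of $TQ$: the left derived functor $\mathbb{L}Q$, and the value on a cofibrant replacement of the functor
$$ T = B(\Oo(1),\Oo,-): \AlgO(R) \ra \Mod. $$
The second is the one used in \cite{KP}, where the two are shown to agree under the assumptions of that paper. To avoid relying on this comparison, we allow either one.

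\begin{defn} \label{null defn}
For $f \in [I,K]$, we say that \emph{$TQ(f)$ is null} if at least one of the following holds.

\noindent{\bf (a)} \ $\mathbb{L}Q(f)$ is null in $ho\Mod$.

\noindent{\bf (b)} \ As an arrow of $ho\AlgO(R)$, $f$ is isomorphic to some algebra map $f'$ between cofibrant algebras for which $T(f')$ is null in $ho\Mod$.
\end{defn}

We need just one property of such maps, also proved in \S\ref{deferred sec}.

\begin{lem} \label{ghost lem}
Let $f \in [I,K]$, with $TQ(f)$ null. Then $hf$ is null for every $N \in \Mod$ and every $h \in [K,z(N)]$.
\end{lem}

\section{Application to powers of the augmentation ideal} \label{filtration sec}

\subsection{The filtration and its square-zero quotients}

For $1 \leq n < m \leq \infty$, let $\Oo_n^m$ be the symmetric sequence which agrees with $\Oo$ in arities $n \leq k < m$, and is $*$ elsewhere. Since $\Oo(0)=*$, a composition map
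$$ \Oo(r) \sm \Oo(k_1) \sm \dots \sm \Oo(k_r) \ra \Oo(k_1 + \dots + k_r) $$
with nontrivial source lands in an arity which is at least $r$ and at least each $k_j$. Hence the $\Oo_n^{\infty}$ form a decreasing sequence of sub-bimodules of $\Oo$, and $\Oo_n^m = \Oo_n^{\infty}/\Oo_m^{\infty}$ is a quotient bimodule.

\begin{defn}[{\cite[\S 3.1]{KP}}]
For $J \in \AlgO(R)$, let
$$ J^n = B(\Oo_n^{\infty},\Oo,J) \quad \text{and} \quad J^n_m = B(\Oo_n^m,\Oo,J). $$
The inclusions of bimodules give algebra maps
$$ J \xla{\ \epsilon_J\ } J^1 \la J^2 \la J^3 \la \dots, $$
whose composites are the maps $J^n \ra J$.
\end{defn}

\begin{prop} \label{square zero prop}
Let $J$ be any algebra and $n \geq 1$.

\noindent{\bf (a)} \ On underlying spectra, $J^{2n} \ra J^n$ is a monomorphism, and the algebra map $q: J^n \ra J^n_{2n}$ identifies $J^n_{2n}$ with its quotient.

\noindent{\bf (b)} \ The algebra $J^n_{2n}$ is square-zero.
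\end{prop}

\begin{proof}
Realization preserves monomorphisms, quotients and square-zero algebras (\S\ref{bar subsec}), so it suffices to work in one simplicial degree $d$. Let $Y = \Oo^{\circ d} \circ J$.

By \eqref{circle eq}, $\Oo_{2n}^{\infty} \circ Y \ra \Oo_n^{\infty} \circ Y$ is the inclusion of the wedge summands with $k \geq 2n$, and $\Oo_n^{\infty} \circ Y \ra \Oo_n^{2n} \circ Y$ collapses exactly these summands. This proves (a).

For (b), let $M = \Oo_n^{2n}$. The $r$th structure map of the algebra $M \circ Y$ is induced by the left action maps
$$ \Oo(r) \sm M(k_1) \sm \dots \sm M(k_r) \ra M(k_1 + \dots + k_r). $$
Suppose $r \geq 2$. If some $k_j < n$, the source is $*$. Otherwise $k_1 + \dots + k_r \geq 2n$, and the target is $*$. So all these maps are constant.
\end{proof}

\subsection{Lifting}

\begin{prop} \label{doubling prop}
Let $f \in [I,K]$, with $TQ(f)$ null, and let $g \in [K,J^n]$. Then $gf$ lifts through $J^{2n} \ra J^n$ in $ho\AlgO(R)$.
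\end{prop}

\begin{proof}
By Proposition \ref{square zero prop}(b), the target of $qg: K \ra J^n_{2n}$ has the form $z(N)$. So $qgf$ is null, by Lemma \ref{ghost lem}. By Proposition \ref{square zero prop}(a), Lemma \ref{exact lem} applies to $J^{2n} \ra J^n \xra{q} J^n_{2n}$, and gives the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We use induction on $s$. When $s=0$, $f$ is the identity of $J$, and we take $\tilde f = \epsilon_J^{-1}$. When $s \geq 1$, write $f_1: I \ra K$. By induction, $f_s \circ \dots \circ f_2: K \ra J$ lifts to a map $g: K \ra J^{2^{s-1}}$. By Proposition \ref{doubling prop}, $gf_1$ lifts to a map $\tilde f: I \ra J^{2^s}$, and this is a lift of $f$.
\end{proof}

\section{Deferred proofs} \label{deferred sec}

\begin{proof}[Proof of Lemma \ref{exact lem}]
In $\AlgO(R)$, choose a weak equivalence $C \ra C'$ with $C'$ fibrant, and factor $E \ra C'$ as a weak equivalence $E \ra E'$ followed by a fibration $q': E' \ra C'$. Let $F$ be the fiber of $q'$. Then $i$ induces an algebra map $A \ra F$.

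We claim that this is a weak equivalence, which may be checked on underlying spectra. Since $i$ is levelwise an inclusion of simplicial sets, its mapping cone maps to $E/A = C$ by a level equivalence. So the square
\begin{equation*}
\xymatrix{
A \ar[r]^i \ar[d] & E \ar[d]^q \\
{*} \ar[r] & C}
\end{equation*}
is a homotopy pushout of spectra, and thus a homotopy pullback by (A). By (B), $q'$ is a fibration between fibrant spectra, so its fiber $F$ computes the homotopy pullback. This proves the claim.

It remains to lift $g$ through $F \ra E'$. We may assume that $I$ is cofibrant, and represent $g$ by an algebra map $g': I \ra E'$. As $qg$ is null, there is a homotopy $\mathrm{Cyl}(I) \ra C'$ from $q'g'$ to the constant map. The inclusion of the initial end $I \ra \mathrm{Cyl}(I)$ is an acyclic cofibration, so this homotopy lifts through $q'$ to a homotopy starting at $g'$. The other end of the lifted homotopy is a map into $F$.
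\end{proof}

\begin{proof}[Proof of Lemma \ref{ghost lem}]
In case (a) of Definition \ref{null defn}, use the derived adjunction
$$ [K,z(N)] \cong ho\Mod(\mathbb{L}Q(K),N). $$
If $h$ corresponds to $\bar h$, then $hf$ corresponds to $\bar h \circ \mathbb{L}Q(f)$, which is null.

In case (b), we may assume that $f=f'$ and that $N$ is fibrant. Then $K$ is cofibrant and $z(N)$ is fibrant, so $h$ is represented by an algebra map. This map factors as $K \ra zQ(K) \xra{z(\bar h)} z(N)$, for some $\bar h: Q(K) \ra N$. The map of bimodules $\Oo \ra \Oo(1)$ and the augmentations of \S\ref{bar subsec} now give a strictly commutative diagram of algebras
\begin{equation*}
\xymatrix{
I \ar[d]_f & B(\Oo,\Oo,I) \ar[l]_-{\epsilon_I} \ar[r] \ar[d] & zT(I) \ar[d]^{zT(f)} & \\
K \ar@{=}[dr] & B(\Oo,\Oo,K) \ar[l]_-{\epsilon_K} \ar[r] \ar[d]^{\epsilon_K} & zT(K) \ar[d] & \\
 & K \ar[r] & zQ(K) \ar[r]^-{z(\bar h)} & z(N).}
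\end{equation*}
The bottom row is $h$, so $hf\epsilon_I$ factors through $zT(f)$. Since $z$ preserves weak equivalences and $z(*)=*$, the map $zT(f)$ is null in $ho\AlgO(R)$. Finally, $\epsilon_I$ is a weak equivalence, so $hf$ is null.
\end{proof}

\end{document}
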